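\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\var}{var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A short proof of the equivalence of ensembles]{A short proof of the $C^2$-equivalence of ensembles for a chain of unbounded spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 82B05, Secondary: 60F05, 82B26.}
\keywords{Equivalence of ensembles, local Cram\'er theorem, unbounded spins, zeros of the partition function}

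\begin{abstract}
Kwon and Menz proved that the canonical and grand canonical free energies of a chain of $K$ unbounded spins with nearest-neighbor interaction are close in~$C^2$, uniformly in the external field. We give a short, self-contained proof. An induction along the chain shows that the partition function has no zeros in a fixed strip around the real axis, and the theorem follows by Fourier inversion. No logarithmic Sobolev inequality or theorem on decay of correlations is needed. The proof gives the error $O(1/K)$ for the free energy and for its first two derivatives.
\end{abstract}

\maketitle

\section{Introduction}

Phase transitions can be read off from the free energy: they appear as a loss of smoothness or of strict convexity. To rule them out in a system with a conserved quantity, one therefore wants to compare its free energy with that of the unconstrained system up to the second derivative.

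We make this comparison for $K$ real-valued spins on a one-dimensional lattice. Neighboring spins interact, and the single-site potential is a bounded, but not necessarily small, perturbation of a quadratic function. The unconstrained system is the grand canonical ensemble (gce), that is, the Gibbs measure with external field~$\sigma$. Prescribing the mean spin~$m$ gives the canonical ensemble (ce).

The approach to the equivalence of these ensembles through local limit theorems is classical (see Dobrushin and Tirozzi~\cite{DT77}). For unbounded spins, the comparison in~$C^2$ is known as the local Cram\'er theorem. It was proved without interaction in~\cite{GOVW09,MO13} and for weak interaction in~\cite{Me11}. Kwon and Menz~\cite{KM18} treated strong nearest-neighbor interaction. Assuming that the variance of the total spin is at least of order~$K$, they obtained the rates $K^{-1}$, $K^{-1+\varepsilon}$ and $K^{-1/2+\varepsilon}$ for the free energy and its first two derivatives. In~\cite{KMlsi} they verified the variance assumption and explained how their argument extends to finite-range interaction. Kwon, Lee and Menz~\cite{KLM} refined the method and reached the rate~$K^{-1}$ for observables and correlations, taking the density estimates of~\cite{KM18} as an input.

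The proof in~\cite{KM18} starts from a uniform logarithmic Sobolev inequality and from exponential decay of correlations for the gce. The characteristic function of the total spin is differentiated twice in~$\sigma$, and the resulting $K^2$ terms are estimated by Taylor expansions on blocks of sites, with many cases to distinguish. In this article we reprove the main theorem of~\cite{KM18} without these inputs and without blocks. We also obtain the rate~$K^{-1}$ in all three estimates (see Theorem~\ref{t_eoe}).

The proof rests on three observations.
\begin{itemize}
\item The characteristic function need not be differentiated in~$\sigma$. For one fixed~$\sigma$, the density of the total spin already determines the coarse-grained Hamiltonian at every mean spin. Derivatives of this density only insert powers of the frequency into a Fourier integral.
\item An integration by parts bounds the characteristic function at all frequencies at once (see Lemma~\ref{l_decay}).
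\item The gce is a Markov chain whose transition operators contract a simple seminorm. A small complex field adds an error of second order at each site, and the contraction absorbs it. Hence the partition function has no zeros near the real axis (see Proposition~\ref{p_main}), and every cumulant of the total spin of order at least two is~$O(K)$.
\end{itemize}

Each tool has predecessors. Cram\'er's exponential shift and Fourier inversion are used as in~\cite{GOVW09,KM18}, and we take the conditioning on even sites from~\cite{KM18}. The bound on a characteristic function by the Fisher information is due to Zhang~\cite{Zh07}. Local limit theorems have long been derived from analyticity of the cumulant generating function, for example by Chaganty and Sethuraman~\cite{CS85}. Our contraction estimate is a version of Harris' theorem in the style of Hairer and Mattingly~\cite{HM11}, with a distance of the type used by Eberle and Majka~\cite{EM19}. The principle that a contraction at real parameters excludes nearby complex zeros is known for discrete spins (see Shao and Sun~\cite{SS19}). For Markov chains it underlies the method of Nagaev~\cite{Na57}. The versions of that method for inhomogeneous chains in~\cite{DH21,HPW26} assume an ellipticity condition, which fails here as soon as the spins interact. Our contribution is to combine these ideas into a direct argument that is uniform in the field. All estimates that we need are proved below. Our argument does use that the lattice is one-dimensional, whereas the method of~\cite{KM18} was designed with other graphs in mind.

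Section~\ref{s_setting} describes the model and states the results. Section~\ref{s_proofs} derives them from Proposition~\ref{p_main}, which is proved in Section~\ref{s_core}.

\section*{Conventions and Notation}

\begin{itemize}
\item A constant is \emph{uniform} if it depends only on the coupling~$J$ and the potential~$\psi$. In particular, it does not depend on $K$, $m$, $\sigma$ or~$s$.
\item Both $|a|\lesssim b$ and $a=O(b)$ stand for $|a|\le Cb$ with a uniform constant~$C$. We abbreviate $a\lesssim b\lesssim a$ by $a\sim b$.
\item We write $|\cdot|_\infty$ for the supremum norm and $\mathcal L^{K-1}$ for the surface measure on a hyperplane in~$\R^K$.
\end{itemize}

\section{Setting and main results}\label{s_setting}

For $x\in\R^K$ set $x_{K+1}=0$ and
\[
H(x)=\sum_{k=1}^K\bigl(\psi(x_k)+s_kx_k-Jx_kx_{k+1}\bigr).
\]
Our hypotheses are the following.
\begin{itemize}
\item The potential is $\psi(y)=\frac12y^2+\psi_b(y)$, where $|\psi_b|_\infty+|\psi_b'|_\infty+|\psi_b''|_\infty<\infty$.
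\item There is no restriction on the field $s\in\R^K$.
\item The coupling satisfies $|J|<\frac12$. This includes the range $|J|<\frac14$ of~\cite{KM18}.
\end{itemize}
The quadratic part of~$H$ is at least $(\frac12-|J|)|x|^2$, so $e^{-H}$ has Gaussian decay. The free energy of the gce and the gce itself are
\[
A_{gce}(\sigma)=\frac1K\ln\int_{\R^K}e^{\sigma\sum_kx_k-H(x)}\,dx,
\qquad
\mu^\sigma(dx)=e^{\sigma\sum_kx_k-H(x)-KA_{gce}(\sigma)}\,dx .
\]

\begin{lemma}\label{l_gce}
For all $K\ge1$ and $\sigma\in\R$ we have $A_{gce}''(\sigma)\sim1$ and $|A_{gce}'''(\sigma)|\lesssim1$.
\end{lemma}

In particular, $A_{gce}'$ is a diffeomorphism of~$\R$. We use it to match the two ensembles.

\begin{assumption}
The field $\sigma$ and the mean spin $m$ are related by $m=A_{gce}'(\sigma)$.
\end{assumption}

The free energy of the ce is
\[
A_{ce}(\sigma)=\frac1K\ln\int_{\{\frac1K\sum_kx_k=m\}}e^{\sigma\sum_kx_k-H(x)}\,\mathcal L^{K-1}(dx).
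\]
As in~\cite{KM18}, derivatives of $A_{ce}$ take into account that $m$ depends on~$\sigma$.

\begin{theorem}[Equivalence of ensembles]\label{t_eoe}
There is a uniform $K_0$ such that for all $K\ge K_0$
\[
\sup_{\sigma\in\R}\left|\frac{d^j}{d\sigma^j}\bigl(A_{gce}(\sigma)-A_{ce}(\sigma)\bigr)\right|\lesssim\frac1K,\qquad j=0,1,2 .
\]
\end{theorem}

This contains~\cite[Theorem~2.3]{KM18}. The rate is optimal for the $C^2$-norm: if $J=0$ and $\psi_b=0$, then $A_{gce}-A_{ce}=\frac{1}{2K}\ln(2\pi)$. Together with Lemma~\ref{l_gce}, the theorem gives strict convexity.

\begin{corollary}
There is a uniform $K_0$ such that $A_{ce}''(\sigma)\sim1$ for all $K\ge K_0$ and $\sigma\in\R$.
\end{corollary}

The same comparison can be made in the variable~$m$. Define the coarse-grained Hamiltonian and the Legendre transform of~$A_{gce}$ by
\[
\bar H(m)=-\frac1K\ln\int_{\{\frac1K\sum_kx_k=m\}}e^{-H(x)}\,\mathcal L^{K-1}(dx),
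\qquad
\mathcal H_K(m)=\sup_{\tau\in\R}\bigl(\tau m-A_{gce}(\tau)\bigr).
\]
The supremum is attained at $\tau=\sigma$. Therefore
\begin{equation}\label{e_legendre}
\mathcal H_K(m)=\sigma m-A_{gce}(\sigma),\qquad \mathcal H_K'(m)=\sigma,\qquad \mathcal H_K''(m)=\frac1{A_{gce}''(\sigma)}\sim1 .
\end{equation}
Since $A_{ce}(\sigma)=\sigma m-\bar H(m)$, we also have
\begin{equation}\label{e_difference}
A_{gce}(\sigma)-A_{ce}(\sigma)=\bar H(m)-\mathcal H_K(m).
\end{equation}

\begin{theorem}[$C^2$-local Cram\'er theorem]\label{t_cramer}
There is a uniform $K_0$ such that for all $K\ge K_0$
\[
\sup_{m\in\R}\left|\frac{d^j}{dm^j}\bigl(\bar H(m)-\mathcal H_K(m)\bigr)\right|\lesssim\frac1K,\qquad j=0,1,2 .
\]
\end{theorem}

This contains~\cite[Theorem~2.6]{KM18}. By~\eqref{e_legendre} it has the following consequence.

\begin{corollary}
There is a uniform $K_0$ such that $\bar H''(m)\sim1$ for all $K\ge K_0$ and $m\in\R$.
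\end{corollary}

\section{Proof of the main results}\label{s_proofs}

For the rest of the article, fix $\sigma\in\R$ and let $(X_1,\dots,X_K)$ have law~$\mu^\sigma$. Put
\[
m=A_{gce}'(\sigma)=\frac1K\sum_{k=1}^K\E X_k,\qquad v=A_{gce}''(\sigma),\qquad S=\sum_{k=1}^K(X_k-m).
\]
We need two facts about the entire function $z\mapsto\E e^{zS}$. The first is its decay along the imaginary axis.

\begin{lemma}\label{l_decay}
Let $I=1+|\psi_b''|_\infty$. Then $|\E e^{itS}|\le(1+t^2/I)^{-K/4}$ for all $t\in\R$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_decay}]
Condition on the spins at even sites. The remaining spins, of which there are at least~$K/2$, become independent. Each has a law $\nu(dy)\propto e^{-V(y)}dy$, where $V-\psi$ is linear. It therefore suffices to show that $\hat\nu(t)=\int e^{ity}\,\nu(dy)$ satisfies $|\hat\nu(t)|^2\le(1+t^2/I)^{-1}$.

Integration by parts gives $\int fV'\,d\nu=\int f'\,d\nu$. With $f=V'$ we get $\int(V')^2\,d\nu=\int\psi''\,d\nu\le I$. With $f(y)=e^{ity}-\hat\nu(t)$ and the Cauchy--Schwarz inequality we get
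\[
t^2|\hat\nu(t)|^2=\left|\int fV'\,d\nu\right|^2\le I\int|f|^2\,d\nu=I\bigl(1-|\hat\nu(t)|^2\bigr),
\]
which is the required bound.
\end{proof}

The second fact is the core of the argument. We prove it in Section~\ref{s_core}.

\begin{proposition}\label{p_main}
There is a uniform $\delta>0$ such that for all $K\ge1$ and all $z\in\mathbb C$ with $|z|\le\delta$
\[
e^{-K}\le\bigl|\E e^{zS}\bigr|\le e^K .
\]
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{l_gce}]
By Proposition~\ref{p_main} we can write $\E e^{zS}=e^{Kh(z)}$ for $|z|<\delta$, where $h$ is holomorphic, $h(0)=0$ and $|\Re h|\le1$. For $n\ge1$ and $0<r<\delta$, the Taylor coefficients of~$h$ satisfy
\[
c_nr^n=\frac1\pi\int_0^{2\pi}\Re h(re^{it})\,e^{-int}\,dt .
\]
Moreover, $h(z)=A_{gce}(\sigma+z)-A_{gce}(\sigma)-mz$ for real~$z$. Hence
\begin{equation}\label{e_series}
h(z)=\frac v2z^2+\sum_{n\ge3}c_nz^n,\qquad c_n=\frac{A_{gce}^{(n)}(\sigma)}{n!}\in\R,\qquad |c_n|\le2\delta^{-n}\quad(n\ge2).
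\end{equation}
This gives both upper bounds. Lemma~\ref{l_decay} says that $\Re h(it)\le-\frac14\ln(1+t^2/I)$. Dividing by~$t^2$ and letting $t\to0$ yields $v\ge\frac1{2I}$.
\end{proof}

Since $\var(S)=Kv$, the variance assumption of~\cite{KM18} is automatic, in agreement with~\cite{KMlsi}.

Let $g$ be the density of $S/\sqrt K$. This random variable is an affine function of the spins with gradient of length one. Thus $g$ is obtained by integrating the density of~$\mu^\sigma$ over its level sets, which gives Cram\'er's representation
\begin{equation}\label{e_shift}
\frac1K\ln g(u)=\sigma\Bigl(m+\frac u{\sqrt K}\Bigr)-\bar H\Bigl(m+\frac u{\sqrt K}\Bigr)-A_{gce}(\sigma),\qquad u\in\R .
\end{equation}
This version of $g$ is continuous by dominated convergence. We will differentiate~\eqref{e_shift} in~$u$, keeping $\sigma$ and $m$ fixed.

\begin{lemma}\label{l_density}
For $K\ge20$ the density $g$ is of class $C^2$, and
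\[
g(0)=\frac1{\sqrt{2\pi v}}+O\Bigl(\frac1K\Bigr),\qquad
g'(0)=O\Bigl(\frac1{\sqrt K}\Bigr),\qquad
g''(0)=-\frac1{v\sqrt{2\pi v}}+O\Bigl(\frac1K\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_density}]
Let $\varphi(\xi)=\E e^{i\xi S/\sqrt K}$, $\gamma(\xi)=e^{-v\xi^2/2}$ and $\omega(\xi)=(1+\xi^2)^{-5}$. Lemma~\ref{l_decay} and Bernoulli's inequality give
\[
|\varphi(\xi)|\le\Bigl(1+\frac{\xi^2}{IK}\Bigr)^{-K/4}\le\Bigl(1+\frac{\xi^2}{20I}\Bigr)^{-5}.
\]
As $v\sim1$, it follows that $|\varphi|+\gamma\lesssim\omega$. We claim that on all of~$\R$
\begin{equation}\label{e_re_im}
|\Re\varphi-\gamma|\lesssim\frac{\xi^4+\xi^6}K\,\omega,\qquad |\Im\varphi|\lesssim\frac{|\xi|^3}{\sqrt K}\,\omega .
\end{equation}
For $|\xi|>\delta\sqrt K/2$ this is clear, because the factors in front of $\omega$ are uniformly bounded from below. For $|\xi|\le\delta\sqrt K/2$ we use~\eqref{e_series}. Its coefficients are real, so $\varphi=e^{\alpha+i\beta}$ with real numbers
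\[
\alpha=-\frac v2\xi^2+O\Bigl(\frac{\xi^4}K\Bigr),\qquad \beta=O\Bigl(\frac{|\xi|^3}{\sqrt K}\Bigr).
\]
Since $e^\alpha=|\varphi|$, the claim~\eqref{e_re_im} follows from
\[
|e^\alpha\cos\beta-\gamma|\le\max(|\varphi|,\gamma)\Bigl(\bigl|\alpha+\tfrac v2\xi^2\bigr|+\beta^2\Bigr),\qquad |e^\alpha\sin\beta|\le|\varphi|\,|\beta| .
\]

By Fourier inversion $g$ is of class $C^2$, and taking real parts gives
\[
g(0)=\frac1{2\pi}\int\Re\varphi\,d\xi,\qquad
g'(0)=\frac1{2\pi}\int\xi\Im\varphi\,d\xi,\qquad
g''(0)=-\frac1{2\pi}\int\xi^2\Re\varphi\,d\xi .
\]
Replacing $\varphi$ by $\gamma$ produces the stated main terms. The errors are controlled by~\eqref{e_re_im}, because $(1+\xi^8)\,\omega$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_eoe} and Theorem~\ref{t_cramer}]
By Lemma~\ref{l_density} and $v\sim1$, there is a uniform $K_0\ge20$ such that $g(0)\sim1$ for $K\ge K_0$. Let $D=\bar H-\mathcal H_K$. It is of class~$C^2$ by~\eqref{e_shift}. We evaluate~\eqref{e_shift} and its first two derivatives at $u=0$, and use~\eqref{e_legendre}:
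\[
D(m)=-\frac{\ln g(0)}K,\qquad
D'(m)=-\frac1{\sqrt K}\,\frac{g'(0)}{g(0)},\qquad
D''(m)=\frac{g'(0)^2}{g(0)^2}-\Bigl(\frac{g''(0)}{g(0)}+\frac1v\Bigr).
\]
By Lemma~\ref{l_density}, all three are $O(1/K)$. Every $m\in\R$ corresponds to some~$\sigma$, so Theorem~\ref{t_cramer} follows.

By~\eqref{e_difference} we have $A_{gce}-A_{ce}=D\circ A_{gce}'$. The first two derivatives of this function at~$\sigma$ are
\[
D'(m)\,v\qquad\text{and}\qquad D''(m)\,v^2+D'(m)\,A_{gce}'''(\sigma).
\]
Both are $O(1/K)$ by Lemma~\ref{l_gce}. This proves Theorem~\ref{t_eoe}.
\end{proof}

\section{Proof of Proposition~\ref{p_main}}\label{s_core}

We integrate out the spins one at a time. Set $Z_0=1$, and for $k=1,\dots,K$ define
\[
w_k(y)=e^{(\sigma-s_k)y-\psi(y)}Z_{k-1}(y),\qquad
Z_k(x)=\int e^{Jxy}w_k(y)\,dy,\qquad
p_k(x,y)=\frac{e^{Jxy}w_k(y)}{Z_k(x)} .
\]
Each $p_k(x,\cdot)$ is a probability density. The factors $Z_k$ telescope, so that
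\begin{equation}\label{e_markov}
\mu^\sigma(dx)=\prod_{k=1}^Kp_k(x_{k+1},x_k)\,dx .
\end{equation}
In other words, $X_{K+1}=0,X_K,\dots,X_1$ is a Markov chain with transition operators
\[
P_kf(x)=\int f(y)\,p_k(x,y)\,dy .
\]
We first show that $P_k$ is a contraction modulo constants and that $\ln P_ke^f$ agrees with $P_kf$ up to a quadratic error. The proposition then follows by induction on~$k$.

\subsection{Auxiliary estimates}
Put $\rho=2|J|<1$. All constants below are independent of~$k$.

\begin{lemma}\label{l_kernel}
There are affine functions $\ell_k:\R\to\R$ with $|\ell_k'|\le\rho$ such that for all $x,u\in\R$
\[
e^{-u^2}\lesssim p_k\bigl(x,\ell_k(x)+u\bigr)\lesssim e^{-u^2/8}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_kernel}]
Let $L=|\psi_b'|_\infty/(1-\rho)$. We show by induction that
\begin{equation}\label{e_form}
w_k(y)=e^{-a_ky^2/2+b_ky+W_k(y)},\qquad a_k\in[\tfrac12,1],\quad b_k\in\R,\quad W_k\text{ is $L$-Lipschitz}.
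\end{equation}
For $k=1$ take $a_1=1$, $b_1=\sigma-s_1$ and $W_1=-\psi_b$. Given~\eqref{e_form}, let $\ell_k(x)=(Jx+b_k)/a_k$, so that $|\ell_k'|\le\rho$. Completing the square gives
\[
\ln Z_k(x)=\frac{(Jx+b_k)^2}{2a_k}+\ln\int e^{-a_ku^2/2+W_k(\ell_k(x)+u)}\,du .
\]
The last term is $\rho L$-Lipschitz, because replacing $x$ by $x'$ changes the integrand by a factor of at most $e^{\rho L|x-x'|}$. Since $\rho L+|\psi_b'|_\infty=L$, we obtain~\eqref{e_form} for $k+1$, with $a_{k+1}=1-J^2/a_k\in[\frac12,1]$.

As a function of $u$, the density $p_k(x,\ell_k(x)+u)$ is proportional to
\[
\exp\Bigl(-\frac{a_k}2u^2+W_k(\ell_k(x)+u)-W_k(\ell_k(x))\Bigr).
\]
This lies between $e^{-u^2/2-L|u|}$ and $e^{-u^2/4+L|u|}$. In particular its integral is~$\sim1$, and both bounds follow.
\end{proof}

The fields $\sigma$ and $s$ affect these bounds only through the intercept of~$\ell_k$, which plays no role below. This is why our estimates are uniform. For $R\ge1$ and measurable $f:\R\to\mathbb C$, define the seminorm
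\[
[f]=\sup_{x,x'\in\R}\frac{|f(x)-f(x')|}{R+|x-x'|}.
\]
Note that $[f]\le2|f|_\infty$, and that the function $x\mapsto zx$ has seminorm~$|z|$.

\begin{lemma}\label{l_contraction}
There are uniform constants $R\ge1$ and $\theta\in(0,1)$ such that $[P_kf]\le\theta[f]$ whenever $[f]<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_contraction}]
Fix $x,x'$ and let $d=|x-x'|$. Let $(Y,Y')$ be a maximal coupling of $p_k(x,\cdot)$ and $p_k(x',\cdot)$. That is, $Y$ and $Y'$ have these densities and coincide with probability
\[
\eta=\int\min\bigl(p_k(x,y),p_k(x',y)\bigr)\,dy .
\]
Lemma~\ref{l_kernel} gives $\eta\gtrsim\int e^{-(|u|+d)^2}du$. It also gives $\E|Y-\ell_k(x)|\lesssim1$ and $\E|Y'-\ell_k(x')|\lesssim1$. Hence there is a uniform $B\ge1$ such that
\[
\eta\ge B^{-1}e^{-2d^2},\qquad \E|Y-Y'|\le\rho d+B .
\]
Choose $d_0=2(B+1)/(1-\rho)$ and $R=B(B+1)e^{2d_0^2}$. Then
\[
R\eta+\tfrac{1-\rho}2\,d\ge B+1 .
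\]
Indeed, the first summand suffices if $d\le d_0$, and the second if $d\ge d_0$. Consequently,
\begin{align*}
|P_kf(x)-P_kf(x')|\le\E|f(Y)-f(Y')|&\le[f]\bigl(R(1-\eta)+\rho d+B\bigr)\\
&\le[f]\bigl(R-1+\tfrac{1+\rho}2\,d\bigr).
\end{align*}
This proves the lemma with $\theta=\max\bigl(1-\frac1R,\frac{1+\rho}2\bigr)$.
\end{proof}

From now on $R$ and $\theta$ are those of Lemma~\ref{l_contraction}.

\begin{lemma}\label{l_quadratic}
There is a uniform $M\ge1$ with the following property. If $[f]\le1/M$, then $P_ke^f=e^{P_kf+r}$ for a measurable function $r:\R\to\mathbb C$ with $|r|_\infty\le M[f]^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l_quadratic}]
Let $[f]\le1$, fix $x$ and put $F=f-P_kf(x)$. Then $P_kF(x)=0$, and Lemma~\ref{l_kernel} gives
\[
|F(y)|\le[f]\int\bigl(R+|y-y'|\bigr)\,p_k(x,y')\,dy'\lesssim[f]\bigl(1+|y-\ell_k(x)|\bigr).
\]
We combine this with $|e^F-1-F|\le|F|^2e^{|F|}$ and the Gaussian upper bound of Lemma~\ref{l_kernel}. The result is
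\[
\bigl|P_ke^F(x)-1\bigr|\le\tfrac M2\,[f]^2
\]
for a uniform $M\ge1$. If $[f]\le1/M$, the right-hand side is at most~$\frac12$. We can then take $r(x)$ to be the principal logarithm of $P_ke^F(x)$, since $|\ln(1+\zeta)|\le2|\zeta|$ for $|\zeta|\le\frac12$.
\end{proof}

\subsection{Induction along the chain}

\begin{proof}[Proof of Proposition~\ref{p_main}]
Set
\[
\kappa=\frac{1-\theta}{4M},\qquad \delta=\frac{(1-\theta)\kappa}2=2M\kappa^2,
\]
and let $|z|\le\delta$. We construct functions $f_1,\dots,f_{K+1}$ with $[f_k]\le\kappa$, starting from $f_1(x)=zx$. Given~$f_k$, Lemma~\ref{l_quadratic} provides $r_k$ with $P_ke^{f_k}=e^{P_kf_k+r_k}$ and $|r_k|_\infty\le M\kappa^2=\delta/2$. Define
\begin{equation}\label{e_recursion}
f_{k+1}(x)=zx+P_kf_k(x)+r_k(x).
\end{equation}
Lemma~\ref{l_contraction} gives $[f_{k+1}]\le\delta+\theta\kappa+\delta=\kappa$, so the construction continues.

By definition, $e^{f_{k+1}(x)}=e^{zx}P_ke^{f_k}(x)$. Integrating out $x_1,\dots,x_K$ in this order in~\eqref{e_markov} therefore gives
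\[
\E e^{z(X_1+\dots+X_K)}=e^{f_{K+1}(0)} .
\]
On the other hand, \eqref{e_markov} and~\eqref{e_recursion} imply
\[
\E f_{k+1}(X_{k+1})=\E f_k(X_k)+z\,\E X_{k+1}+\E r_k(X_{k+1}).
\]
Summing over $k$ and recalling that $X_{K+1}=0$, we find $f_{K+1}(0)=zKm+\sum_{k=1}^K\E r_k(X_{k+1})$. Thus
\[
\E e^{zS}=\exp\Bigl(\sum_{k=1}^K\E r_k(X_{k+1})\Bigr).
\]
Each of the $K$ summands has modulus at most $\delta/2\le1$, and the proposition follows.
\end{proof}

\end{document}
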